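\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\qed{\hfill$\Box$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\title{A short proof of the lifespan estimates for semilinear wave equations
with the scale-invariant damping in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp lifespan estimates of Imai, Kato, Takamura
and Wakasa for $v_{tt}-\Delta v+2(1+t)^{-1}v_t=|v|^p$ in two space dimensions,
$1<p\le2$. After a change of the time variable, all the cases become one
estimate, which is governed by the $L^p$ norm of the free solution.
Existence follows from Young's inequality and one contraction in an unweighted
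space. Blow-up follows from one inequality for the integral of the nonlinear
term over backward cones, without iteration.
The sign conditions on the data in the original theorems are also removed.
\end{abstract}

\section{Introduction}

Consider the initial value problem
\begin{equation}\label{IVP1}
\left\{
\begin{array}{ll}
\displaystyle v_{tt}-\Delta v+\frac{\mu}{1+t}v_t=|v|^p
&\mbox{in}\ \R^n\times[0,\infty),\\
v(x,0)=\e f(x),\quad v_t(x,0)=\e g(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
with $\mu>0$, $p>1$, compactly supported data and small $\e>0$.
Our subject is the lifespan $T(\e)$, the supremum of the times up to which a
solution exists.

Two exponents compete in this problem. One is the Fujita exponent
$p_F(n)=1+2/n$. The other is $p_S(n+\mu)$, where the Strauss exponent $p_S(n)$
is the positive root of
\[
\gamma(p,n):=2+(n+1)p-(n-1)p^2.
\]
Blow-up results in the corresponding ranges are due to Wakasugi \cite{W14} and
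to Ikeda and Sobajima \cite{IS18}; see \cite{LST20} for a survey.
For $\mu=2$, the function $u=(1+t)v$ satisfies
\begin{equation}\label{IVP2}
\left\{
\begin{array}{l}
u_{tt}-\Delta u=(1+t)^{1-p}|u|^p,\\
u(x,0)=\e f(x),\quad u_t(x,0)=\e h(x),\qquad h:=f+g.
\end{array}
\right.
\end{equation}
With this reduction, D'Abbicco, Lucente and Reissig \cite{DLR15} showed that
the critical exponent for $n=\mu=2$ is $p_F(2)=p_S(4)=2$.

The lifespan for $n=\mu=2$ was found by Imai, Kato, Takamura and Wakasa
\cite{IKTW20}. It depends on the total integral
\[
m:=\int_{\R^2}\{f(x)+g(x)\}dx.
\]
Put
\begin{equation}\label{T1}
T_1(\e,c):=\left\{
\begin{array}{ll}
c\e^{-(p-1)/(4-2p)} & (1<p<2),\\
\exp(c\e^{-1/2}) & (p=2),
\end{array}\right.
\end{equation}
\begin{equation}\label{T0}
T_0(\e,c):=\left\{
\begin{array}{ll}
c\e^{-2p(p-1)/\gamma(p,4)} & (1<p<2),\\
\exp(c\e^{-2/3}) & (p=2).
\end{array}\right.
\end{equation}
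Their result is that, for suitable constants $c$ and $C$,
\begin{equation}\label{goal}
\begin{array}{ll}
T_1(\e,c)\le T(\e)\le T_1(\e,C) & \mbox{if}\ m\neq0,\\
T_0(\e,c)\le T(\e)\le T_0(\e,C) & \mbox{if}\ m=0,
\end{array}
\end{equation}
where the upper bounds are proved under the sign conditions recalled in
Remark \ref{rem}.

The lower bounds in \cite{IKTW20} rest on John's point-wise method \cite{J79}.
They need three weights, two iteration schemes, and a case analysis according
to the position in the light cone and to the sign of $p-5/3$.
The upper bounds use two versions of Kato's lemma \cite{T15} for $p<2$, and the
slicing method of Agemi, Kurokawa and Takamura \cite{AKT00} for $p=2$.
Later, Lai, Schiavone and Takamura \cite{LST20} treated sub-critical upper
bounds for general $\mu$ by iteration, and slicing proofs for undamped
equations were given in \cite{T25,KTW26}.
We know of no other proof of the whole result.

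The purpose of this paper is to prove (\ref{goal}) with one argument for each
inequality. We measure time by a primitive $\ell(t)$ of the coefficient
$(1+t)^{1-p}$. The starting point is that $\ell(t)$ also controls the $p$-th
power of the $L^p$ norm of the fundamental solution, once a piece of mass at
most one is removed. Existence is then a consequence of Young's inequality.
For the blow-up we use the integral $M(a)$ of the nonlinear term over the
backward cone with vertex $(0,a)$. Positivity of the fundamental solution gives
an inequality between two values of $M$, and a single use of it bounds $M$ from
above. The free solution bounds $M$ from below, and the comparison of the two
bounds gives the lifespan.

Several ingredients are borrowed. The use of positivity and of characteristic
variables goes back to John \cite{J79}; see Zhou \cite{Z93} for two dimensions.
The point-wise bounds (\ref{sup}) and (\ref{asym}) for the free solution are
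known \cite{L90,IKTW19}. Estimates of $L^1$--$L^q$ type were used for global
existence for this type of equation by D'Abbicco \cite{D21}, and $L^2$
estimates with a logarithmic loss are familiar in two dimensions \cite{LZ17}.
Maximizing a function multiplied by a power of the distance to the boundary,
as we do in Section \ref{sec:up}, is a standard device of elliptic regularity
theory. Slicing is avoided in a different way, for another problem, by Chen
\cite{C26}. None of these results is used below. We rely only on the classical
solution formulas for the linear wave equation and on textbook analysis.

Section \ref{sec:pre} contains the four theorems and two linear lemmas.
The lower bounds are proved in Section \ref{sec:low} and the upper bounds in
Section \ref{sec:up}. This completes the proof of all the theorems of
\cite{IKTW20}. Section \ref{sec:neg} is a supplement on the upper bound for
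$m<0$, which those theorems do not cover.

\section{Theorems and preliminaries}\label{sec:pre}

From now on $n=\mu=2$, $1<p\le2$, and $f,g$ vanish for $|x|\ge k$, where
$k\ge1$. The letters $c$ and $C$ denote positive constants which depend only on
$f,g,p,k$ and may change from line to line.

Let $E(x,t):=(2\pi)^{-1}(t^2-|x|^2)^{-1/2}$ for $|x|<t$, and $E(x,t):=0$
otherwise. Then $\int E(x,t)dx=t$. We set
\begin{equation}\label{S}
S(t)\phi(x):=\int_{\R^2}E(x-y,t)\phi(y)dy
=\frac{t}{2\pi}\int_{|\zeta|<1}\frac{\phi(x+t\zeta)}{\sqrt{1-|\zeta|^2}}d\zeta
\end{equation}
and
\[
\ell(t):=1+\int_0^t(1+s)^{1-p}ds.
\]
The integral equation associated with (\ref{IVP2}) is
\begin{equation}\label{IE}
u=\e u_L+L(|u|^p),
\end{equation}
where
\[
u_L(t):=\p_tS(t)f+S(t)h,\qquad L(F)(t):=\int_0^tS(t-s)F(s)\,d\ell(s).
\]

The first two theorems give the lower bounds in (\ref{goal}).

\begin{thm}\label{thm1}
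Let $(f,g)\in C_0^3(\R^2)\times C_0^2(\R^2)$. There are $c,\e_0>0$ such that,
if $0<\e\le\e_0$ and $T\le T_1(\e,c)$, then (\ref{IE}) has exactly one
continuous solution on $\R^2\times[0,T)$. This solution is of class $C^1$.
For $p=2$ it is of class $C^2$ and is the unique classical solution of
(\ref{IVP2}).
\end{thm}

\begin{thm}\label{thm2}
If $m=0$, then Theorem \ref{thm1} holds with $T_0$ in place of $T_1$.
\end{thm}

The next two give the upper bounds.

\begin{thm}\label{thm3}
Let $(f,g)\in C_0^2(\R^2)\times C_0^1(\R^2)$ and $m>0$. There are $C,\e_1>0$
such that, if $0<\e\le\e_1$ and $T\ge T_1(\e,C)$, then (\ref{IE}) has no
continuous solution on $\R^2\times[0,T)$ with support in $\{|x|\le t+k\}$.
\end{thm}

\begin{thm}\label{thm4}
If the condition $m>0$ is replaced by $m=0$ and $(f,g)\not\equiv(0,0)$, then
Theorem \ref{thm3} holds with $T_0$ in place of $T_1$.
\end{thm}

\begin{rem}\label{rem}
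{\rm These statements contain Theorems 2.1--2.4 of \cite{IKTW20}, in the same
order. For $p<2$, Theorem 2.3 there assumes $f\equiv0$ and $0\le g\not\equiv0$.
Theorem 2.4 there assumes $f+g\equiv0$, together with $0\le f\not\equiv0$ for
$p<2$ and $\int f\,dx<0$ for $p=2$.}
\end{rem}

We first put the four theorems in a common form. The function $\ell$ is
increasing and concave, and $1\le\ell(t)\le1+t$. In particular $\ell(t)/t$
decreases. For $t\ge2$, $\ell(t)$ is comparable to $t^{2-p}$ if $p<2$, and to
$\log t$ if $p=2$. Define $\theta$ and $\kappa:=p+1+\theta(p-1)$ by the table
\[
\begin{array}{c|ccc}
 & m\neq0 & m=0,\ p<2 & m=0,\ p=2\\ \hline
\theta & 1 & 1/2 & 0\\
\kappa & 2p & (3p+1)/2 & 3
\end{array}
\]
Thus $\kappa\le2p$, and $\ell(t)^\theta$ is comparable to $(1+t)^{1-p/2}$ when
$m=0$. Since $\gamma(p,4)=(2-p)(3p+1)$, it suffices to prove that the solution
exists if
\begin{equation}\label{small}
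\e^{p(p-1)}\ell(T)^\kappa\le c_0
\end{equation}
for some $c_0>0$, and that, for the data in Theorems \ref{thm3} and \ref{thm4},
its existence forces
\begin{equation}\label{large}
\e^{p(p-1)}\ell(T)^\kappa\le C.
\end{equation}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, and give $L^q\cap L^\infty$
the norm $\max\{\|\cdot\|_q,\|\cdot\|_\infty\}$. We also use the notation
\[
r:=|x|,\qquad\alpha:=t+r,\qquad\beta:=t-r.
\]

\begin{lem}\label{lem:kernel}
For $t\ge0$ we have
$\|S(t)\phi\|_{L^p\cap L^\infty}\le2\ell(t)^{1/p}\|\phi\|_{L^1\cap L^\infty}$.
\end{lem}

\noindent{\bf Proof.}
In the variable $\rho=\sqrt{t^2-r^2}\in(0,t)$ we have $E=1/(2\pi\rho)$, and the
area element is $2\pi\rho\,d\rho$. Let $E_1$ and $E_2$ be the parts of
$E(\cdot,t)$ where $\rho<1$ and $\rho\ge1$, respectively. Then
\begin{equation}\label{E12}
\|E_1\|_1\le1,\qquad\|E_2\|_\infty\le1,\qquad
\|E_2\|_p^p\le\int_1^{\max\{1,t\}}\rho^{1-p}d\rho\le\ell(t).
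\end{equation}
For $q=p$ and $q=\infty$, Young's inequality gives
$\|E_1*\phi\|_q\le\|\phi\|_q\le\|\phi\|_{L^1\cap L^\infty}$ and
$\|E_2*\phi\|_q\le\|E_2\|_q\|\phi\|_1\le\ell(t)^{1/p}\|\phi\|_1$.
\qed

The second lemma holds all the information about the data that we need.

\begin{lem}\label{lem:free}
Let $(f,g)\in C_0^2(\R^2)\times C_0^1(\R^2)$. Then
\begin{align}
&|u_L-mE|\le C_1E/\beta && \mbox{for}\ \beta\ge2k,\label{asym}\\
&\|u_L(t)\|_{L^p\cap L^\infty}\le C_0\ell(t)^{\theta/p}
&& \mbox{for}\ t\ge0.\label{Lpup}
\end{align}
If $m\ge0$ and $(f,g)\not\equiv(0,0)$, then there is a $t_0$ such that the
positive part of $u_L$ satisfies
\begin{equation}\label{Lplow}
\|(u_L)_+(t)\|_p^p\ge c\,\ell(t)^\theta\qquad\mbox{for}\ t\ge t_0.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Let $\beta\ge2k$. Then $E(x,t)$ is comparable to $(t\beta)^{-1/2}$, and
\[
u_L-mE=\int_{|y|\le k}\big[\p_tE(x-y,t)f(y)+\{E(x-y,t)-E(x,t)\}h(y)\big]dy.
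\]
For $|z-x|\le k$ we have $t^2-|z|^2\ge t\beta/2$, and so
$|\nabla_{z,t}E(z,t)|\le Ct^{-1/2}\beta^{-3/2}$. This proves (\ref{asym}).
Integration in polar coordinates then gives
\begin{equation}\label{tail}
\int_{\beta\ge R}|u_L-mE|^qdx\le Ct^{1-q/2}R^{1-3q/2}
\qquad(R\ge2k,\ q=1,p).
\end{equation}

Next, let $\chi$ be the indicator function of the disc $\{|y|\le k\}$.
Differentiating the last expression in (\ref{S}), we find
$|u_L|\le C(1+1/t)S(t)\chi$. Clearly $S(t)\chi\le t$. Moreover, the circle
$|y-x|=\sigma$ meets the disc only if $|\sigma-r|\le k$, and then in an arc of
length at most $2\pi k$. Hence
\[
S(t)\chi(x)\le k\int_{|\sigma-r|\le k,\ \sigma<t}
\frac{d\sigma}{\sqrt{t(t-\sigma)}}\le Ct^{-1/2},
\]
and therefore
\begin{equation}\label{sup}
|u_L|\le C(1+t)^{-1/2}.
\end{equation}
The set $\{-k\le\beta\le2k\}$ has area at most $C(1+t)$. We use (\ref{sup}) on
it, and (\ref{tail}) and (\ref{E12}) on $\{\beta\ge2k\}$. The result is
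$\|u_L(t)\|_p^p\le C(1+t)^{1-p/2}+C|m|^p\ell(t)$, which proves (\ref{Lpup}).

It remains to show (\ref{Lplow}). If $m>0$, then (\ref{asym}) gives an $R$ such
that $u_L\ge mE/2$ for $\beta\ge R$. Thus, for large $t$,
\[
\|(u_L)_+(t)\|_p^p\ge c\,t^{1-p/2}\int_R^{t/2}\beta^{-p/2}d\beta\ge c\,\ell(t).
\]
If $m=0$, then $\hat h(0)=0$, so that $\hat h/|\xi|\in L^2$. We have
$\hat u_L=\hat f\cos(t|\xi|)+(\hat h/|\xi|)\sin(t|\xi|)$, and the
Riemann--Lebesgue lemma yields
\[
\lim_{t\to\infty}\|\hat u_L(t)\|_2^2
=\frac12\big(\|\hat f\|_2^2+\|\hat h/|\xi|\|_2^2\big)>0.
\]
By Plancherel's theorem and (\ref{sup}), $\|u_L(t)\|_1\ge ct^{1/2}$ for large
$t$. Since $\int u_L\,dx=\int f\,dx$ is constant, we also get
$\|(u_L)_+(t)\|_1\ge ct^{1/2}$ for large $t$. By (\ref{tail}) we can fix $R$ so
that at least half of this lower bound comes from $\{-k\le\beta\le R\}$, a set
of area at most $Ct$. H\"older's inequality on this set gives
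$\|(u_L)_+(t)\|_p^p\ge ct^{p/2}t^{1-p}\ge c\,\ell(t)^\theta$.
\qed

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec:low}

\noindent{\bf Existence.}
Fix $T$ and put $\Lambda:=\ell(T)$. Let $X$ be the Banach space of continuous
functions on $\R^2\times[0,T]$ which vanish for $|x|\ge t+k$, with the norm
$\|u\|:=\sup_t\|u(t)\|_{L^p\cap L^\infty}$. The operator $L$ maps $X$ into
itself. We combine
\[
\big||u|^p-|w|^p\big|\le p(|u|^{p-1}+|w|^{p-1})|u-w|
\]
with H\"older's inequality, Lemma \ref{lem:kernel} and
$\int_0^Td\ell\le\Lambda$. This gives
\[
\|L(|u|^p)-L(|w|^p)\|\le2p\Lambda^{1+1/p}(\|u\|^{p-1}+\|w\|^{p-1})\|u-w\|.
\]
By (\ref{Lpup}), $\|\e u_L\|\le A:=C_0\e\Lambda^{\theta/p}$. Hence
$u\mapsto\e u_L+L(|u|^p)$ is a contraction of the ball $\{\|u\|\le2A\}$ into
itself, provided that
\[
4p\Lambda^{1+1/p}(2A)^{p-1}\le\frac12.
\]
The $p$-th power of this condition is (\ref{small}). So under (\ref{small})
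there is a solution $u\in X$, and
\begin{equation}\label{bound}
\|u\|\le2C_0\e\,\ell(T)^{\theta/p}.
\end{equation}

\medskip\noindent{\bf Uniqueness.}
Take two continuous solutions and a compact backward light cone. Let $d(t)$ be
the maximum of the modulus of their difference on the section of the cone at
time $t$. Then $d(t)$ is at most a constant times $\int_0^t(t-s)d(s)ds$, so
$d\equiv0$ by Gronwall's inequality. Classical solutions of (\ref{IVP2})
satisfy (\ref{IE}), so they are unique as well.

\medskip\noindent{\bf Regularity.}
This step needs no smallness. Give the bounded continuous functions on
$\R^2\times[0,T]$ the norm $\sup e^{-\lambda t}|w|$, which is equivalent to the
supremum norm. For $V$ in this space, $w\mapsto L(Vw)$ has norm at most
$\lambda^{-2}\sup|V|$. Taking $\lambda$ large, we see that $w\mapsto w-L(Vw)$
is invertible, and that its inverse depends continuously on $V$.

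Let $G(u):=|u|^p$, and let $D_\delta$ be the difference quotient in $x_i$ with
step $\delta$. Then
\[
D_\delta u-L(V_\delta D_\delta u)=\e D_\delta u_L,\qquad
V_\delta:=\int_0^1G'(u+\sigma\delta D_\delta u)\,d\sigma.
\]
As $\delta\to0$, we have $V_\delta\to G'(u)$ and $D_\delta u_L\to\p_iu_L$
uniformly. So $D_\delta u$ converges uniformly, and $\p_iu$ exists and is
continuous. If $p=2$, then $w=\p_ju$ satisfies $w-L(2uw)=\e\p_ju_L$, and
\[
D_\delta w-L(2uD_\delta w)
=\e D_\delta\p_ju_L+L\big(2w(\cdot+\delta e_i)D_\delta u\big).
\]
The right-hand side converges uniformly because $u_L\in C^2$. So $\p_i\p_ju$
exists and is continuous.

Thus $|u|^p$ has continuous $x$-derivatives of first order, and of second order
if $p=2$. Differentiation under the integral sign in the last expression of
(\ref{S}) now shows that $L(|u|^p)$ is $C^1$ in $(x,t)$, and $C^2$ if $p=2$.
In the latter case $u$ solves (\ref{IVP2}) by Duhamel's principle.
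\qed

\section{Proof of Theorem \ref{thm3} and Theorem \ref{thm4}}\label{sec:up}

Let $T<\infty$, and let $u$ be a continuous solution of (\ref{IE}) on
$\R^2\times[0,T)$ with support in $\{|x|\le t+k\}$. We study the continuous
non-decreasing function
\[
M(a):=\iint_{s\ge0,\ s+|y|\le a}|u(y,s)|^p\,dy\,d\ell(s)\qquad(0\le a<T).
\]

\subsection{An a-priori bound}

\begin{prop}\label{prop}
Put $m_-:=\max\{-m,0\}$. If $a\ge2k$ and $2\ell(a)<\ell(T)$, then
\[
M(a)\le C\big\{\e m_-+\e/a+\ell(a)^{-2/(p-1)}\big\}.
\]
\end{prop}

\noindent{\bf Proof.}
We may assume that $M(a)>6\e(m_-+C_1/a)$, with $C_1$ from (\ref{asym}).

Let $\beta=t-|x|\ge a$. If $s+|y|<\beta$ and $|y|\le s+k$, then
\[
0<t-s-|x-y|\le\beta+k\le\tfrac32\beta,\qquad
t-s+|x-y|\le\alpha+k\le\tfrac32\alpha.
\]
So $E(x-y,t-s)\ge\frac23E(x,t)$ at these points, and
$L(|u|^p)\ge\frac23M(\beta)E$. Together with (\ref{asym}), this gives
\begin{equation}\label{point}
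u\ge\Big\{\frac23M(\beta)+\e m-\frac{C_1\e}{\beta}\Big\}E
\ge\frac12M(\beta)E\qquad\mbox{for}\ \beta\ge a.
\end{equation}

Now let $a\le b<b'<T$. The region $b\le\beta\le\alpha\le b'$ lies in the cone
that defines $M(b')$. In it we have $\ell'(t)\ge\ell'(\alpha)$, and the volume
element is $\frac\pi2(\alpha-\beta)d\alpha\,d\beta$. Since $p\le2$ and
$\ell(t)/t$ decreases,
\[
(2\pi E)^p(\alpha-\beta)=\frac{\alpha-\beta}{(\alpha\beta)^{p/2}}
\ge\beta^{1-p}\,\frac{\alpha-\beta}{\alpha}
\ge\ell'(\beta)\,\frac{\ell(\alpha)-\ell(\beta)}{\ell(\alpha)}.
\]
Inserting (\ref{point}) into the definition of $M(b')$, we obtain
\begin{align}
M(b')&\ge\frac{cM(b)^p}{\ell(b')}\iint_{b\le\beta\le\alpha\le b'}
\{\ell(\alpha)-\ell(\beta)\}\,d\ell(\alpha)\,d\ell(\beta)\nonumber\\
&=\frac{c\,\{\ell(b')-\ell(b)\}^3}{6\,\ell(b')}\,M(b)^p.\label{growth}
\end{align}

Finally, put $\Lambda:=\ell(a)$ and
\[
Q:=\max_{\Lambda\le\ell(b)\le2\Lambda}\{2\Lambda-\ell(b)\}^{3/(p-1)}M(b).
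\]
Then $0<Q<\infty$. Let $b$ be a maximum point, let $d:=2\Lambda-\ell(b)>0$, and
define $b'$ by $\ell(b')=\ell(b)+d/2$. By (\ref{growth}),
\[
Q\ge(d/2)^{3/(p-1)}M(b')\ge c\Lambda^{-1}d^{3p/(p-1)}M(b)^p=c\Lambda^{-1}Q^p.
\]
Hence $\Lambda^3M(a)^{p-1}\le Q^{p-1}\le C\Lambda$, that is,
$M(a)\le C\Lambda^{-2/(p-1)}$.
\qed

\subsection{End of the proof}

Let $m\ge0$, $(f,g)\not\equiv(0,0)$ and $\e\le1$. We have to prove
(\ref{large}), so we may assume that $T$ exceeds any given constant. Define $a$
by $\ell(a)=\Lambda:=\ell(T)/3$; then $a$ is large too.

Since $a\ge3k$, the part of the support of $u$ where $s\le a/3$ lies in the
cone $s+|y|\le a$. Therefore
\begin{equation}\label{slab}
M(a)\ge\int_0^{a/3}\|u(s)\|_p^p\,d\ell(s).
\end{equation}
We have $u\ge\e u_L$ by (\ref{IE}), and $\ell(a/3)\ge\Lambda/3$. So
(\ref{Lplow}) gives $M(a)\ge c\,\e^p\Lambda^{1+\theta}$. We compare this with
Proposition \ref{prop}, using $m_-=0$ and $\Lambda\le2a$:
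\[
\e^p\Lambda^{1+\theta}\le C\e\Lambda^{-1}+C\Lambda^{-2/(p-1)}.
\]
It follows that $\e^{p-1}\Lambda^{2+\theta}\le C$ or
$\e^{p(p-1)}\Lambda^{\kappa}\le C$. The first alternative implies the second,
because $\kappa\le2p$ and $\Lambda\ge1$. This proves (\ref{large}), and with it
Theorems \ref{thm3} and \ref{thm4}.
\qed

\section{Supplement: negative total integral}\label{sec:neg}

This section is not needed for the four theorems. It shows that (\ref{goal})
holds for all non-trivial data. When $m<0$, the inequality $u\ge\e u_L$ is too
weak, and we test (\ref{IE}) against a positive free wave instead, in the
spirit of \cite{YZ06,ISW19}.

\begin{prop}
Theorem \ref{thm3} also holds for $m<0$.
\end{prop}

\noindent{\bf Proof.}
Let $u$ be as in Section \ref{sec:up}, let $\e$ be small, and write
$\ell(a)=\ell(T)/3=K\e^{-(p-1)/2}$. We have to bound $K$, and may assume
$K\ge1$. The constants below do not depend on $K$. Put
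$N(t):=\int_0^t\|u(s)\|_p^p\,d\ell(s)$. Proposition \ref{prop} and
(\ref{slab}) give
\begin{equation}\label{N}
N(a/3)\le C\e.
\end{equation}

Fix $B$ and $t$ with $2k\le B\le t\le a/3$, and let
$\Psi_B(x):=-\p_tE(x,t+B)$. For $|x|\le t+k$ we have
\begin{equation}\label{Psi}
0<\Psi_B\le t^{-1/2}(\beta+B)^{-3/2}.
\end{equation}
The function
\[
W(y,\tau):=\tfrac12\{E(y,B+t-\tau)-E(y,B+t+\tau)\}
\]
is a smooth free wave in the cone $|y|<B+t-\tau$, $\tau\ge0$, with data
$(0,\Psi_B)$. So $W(\cdot,\tau)=S(\tau)\Psi_B$ there, and (\ref{IE}) yields
\begin{align*}
\int u(x,t)\Psi_B\,dx&=\e\int\{fW_\tau(y,t)+hW(y,t)\}dy\\
&\quad+\int_0^t\!\!\int|u(y,s)|^pW(y,t-s)\,dy\,d\ell(s).
\end{align*}
For $|y|\le k$, both $W_\tau(y,t)$ and $W(y,t)-W(0,t)$ are $O(B^{-2})$, while
$W(0,t)\ge1/(6\pi B)$. For $|y|\le s+k$ we have
$W(y,t-s)\le\{B(B+s)\}^{-1/2}$. Hence
\begin{equation}\label{test}
B\int u(x,t)\Psi_B\,dx\le\frac{\e m}{6\pi}+\frac{C\e}{B}
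+\int_0^t\sqrt{\frac{B}{B+s}}\,dN(s).
\end{equation}

Let $\eta>0$ be small, define $B_*$ by $\ell(B_*)=\eta^2\e^{-(p-1)/2}$, and let
$1/\eta\le B\le B_*$. Then $\ell(B/\eta)\le\eta\e^{-(p-1)/2}$, so
(\ref{small}) holds at time $B/\eta$. By (\ref{bound}) and uniqueness, which do
not need the extra derivative of the data, $N(B/\eta)\le C\eta^2\e$. Splitting
the last integral in (\ref{test}) at $s=B/\eta$ and using (\ref{N}), we see
that the last two terms are at most $C\sqrt\eta\,\e$, with $C$ independent of
$\eta$. We now fix $\eta$ so small that $B_*<a/3$ and
\begin{equation}\label{dual}
\int|u(x,t)|\Psi_B\,dx\ge\frac{c\e}{B}
\qquad\mbox{for}\ 1/\eta\le B\le B_*\le t\le a/3.
\end{equation}
Note that $B_*\to\infty$ as $\e\to0$.

If $p<2$, take $B=B_*$. By (\ref{Psi}) and $t\ge B$, the norm of $\Psi_B$ in
$L^{p/(p-1)}(|x|\le t+k)$ is at most $CB^{-2/p}$. If $p=2$, integrate
(\ref{dual}) over $1/\eta\le B\le B_*$. By (\ref{Psi}),
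\[
\int_{1/\eta}^{B_*}\Psi_B\,dB
\le t^{-1/2}\min\{2(\beta+2k)^{-1/2},\,B_*(\beta+2k)^{-3/2}\},
\]
and the norm of this function in $L^2(|x|\le t+k)$ is at most
$C\sqrt{\log B_*}$. In both cases H\"older's inequality gives
$\|u(t)\|_p^p\ge c\,\e^p\ell(B_*)$ for $B_*\le t\le a/3$. Therefore
\[
N(a/3)\ge c\,\e^p\ell(B_*)\{\ell(a/3)-\ell(B_*)\}
\ge c\,\eta^2(K/3-\eta^2)\,\e,
\]
and (\ref{N}) shows that $K\le C$.
\qed

\end{document}
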